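\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem*{known}{Theorem 0.1}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{subsection}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\A}{\mathcal A}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathbf e}
\begin{document}
\title{Logarithm sheaves and the convolution theorem for composite singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $h(y)$ be a holomorphic germ with $h(0)=0$. For $m\geq1$ consider the germ at the origin of
\[
U_m(h)=\{(y,\tau)\mid h(y)=\tau^m\neq0\},
\]
on which $\mu_m$ acts through $\tau$. Its cohomology carries a mixed Hodge structure (\S1). The alternating sum of the cohomology groups is a class $[U_m(h)]$ in $K_{MH}(\mu_m)$, where $K_{MH}(\Gamma)$ denotes the Grothendieck ring of rational mixed Hodge structures with an action of a finite group $\Gamma$. Put $L=[\Q(-1)]$. As these rings are graded by weight, $1-L$ is not a zero divisor. We invert it and, following Terasoma \cite[(3.2.1)]{T}, put
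\[
\phi_{h,m}=\frac{[U_m(h)]}{1-L},\qquad \Phi_{h,m}=\phi_{h,m}-1 .
\]
When the $m$-th power of the Milnor monodromy $\gamma_h$ is unipotent, these are the classes of the cohomology and of the reduced cohomology of the Milnor fiber, with the mixed Hodge structure of \cite{St}, \cite{Na}.

Sebastiani and Thom \cite{ST} determined the monodromy of a sum $g_1(y_1)+g_2(y_2)$ in separate variables. Hodge theoretic and motivic versions are due to Varchenko \cite{V}, Saito \cite{Sa}, Denef--Loeser \cite{DL} and Descombes--Scholbach \cite{DS}. N\'emethi and Steenbrink \cite{NS} replaced the sum by a function of two variables, and Terasoma treated any number of variables, in the following setting.

Let $f(x_1,\dots,x_n)$ and $g_1(y_1),\dots,g_n(y_n)$ be non-zero holomorphic germs vanishing at the origin, where $y_i\in\C^{m_i}$. Their singularities need not be isolated. Write $f\circ g=f(g_1,\dots,g_n)$. For $I\subset[1,n]$, let $f_I$ be the restriction of $f$ to $\{x_i=0\ (i\in I)\}$. Given positive integers $d_1,\dots,d_n$, write $\xi^{\mathbf d}=(\xi_1^{d_1},\dots,\xi_n^{d_n})$, $G_I=\prod_{i\notin I}\mu_{d_i}$ and $G=G_\emptyset$. The group $G_I$ acts on $(\xi_i)_{i\notin I}$, so that
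\[
\tilde\Phi_{f_I,m}=\frac{[U_m(f_I\circ\xi^{\mathbf d})]}{1-L}-1
\]
is a $G_I\times\mu_m$-equivariant class. For $I=[1,n]$ the space is empty and this class is $-1$.

\begin{known}[{\cite[Theorem 3.6.1]{T}}]
Let $f$ be non-degenerate for its Newton boundary. Let $d_i$ be the least common multiple of the multiplicities in an embedded resolution of $g_i$, and $m$ the exponent that \cite[Definition 1.1.1]{T} attaches to $f$ and $(d_1,\dots,d_n)$. Then
\[
\Phi_{f\circ g,m}=\sum_{I\subset[1,n]}(-1)^{\#I}
\Bigl(\tilde\Phi_{f_I,m}\prod_{i\notin I}\phi_{g_i,d_i}\Bigr)^{G_I}
\prod_{i\in I}\Phi_{g_i,d_i}^{\,\mu_{d_i}} .
\tag{0.1}
\]
\end{known}

The proof in \cite{T} combines a toric resolution of $f$ with resolutions of the $g_i$. It computes higher direct images along all strata of the fiber product and splits the corresponding mixed Hodge complexes. The closest later result that I know is the motivic formula of Guibert, Loeser and Merle \cite{GLM1}, for a non-degenerate polynomial $f$ and algebraic $g_i$. Its proof runs over the faces of the Newton polyhedron and the strata of a resolution, and uses arc spaces, limits of motivic zeta functions and a weighted deformation to the normal cone. In \cite{GLM2} they allow degenerate polynomials in two variables.

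We give a proof in which no class is computed from a resolution, a polyhedron or a space of arcs. Resolution of singularities serves only to construct the mixed Hodge structures. There are two steps.
\begin{enumerate}
\item If $\gamma_g^d$ is unipotent, adjoining to a space new variables $y$ and an equation $g(y)=u^d$, with $u$ nowhere zero, multiplies its class by $\phi_{g,d}$ (Proposition \ref{product}). The reason is that $P(z)\mapsto P(z+1)-P(z)$ is surjective on $\Q[z]$. The powers of $z$ produce the factor $1+L+L^2+\cdots=(1-L)^{-1}$.
\item The contribution of the divisor $g_i=0$ is given by excision (Lemma \ref{excision}).
\end{enumerate}
Neither step uses any property of $f$. We therefore obtain (0.1) for every $f$, every $m$, and all $d_i$ for which $\gamma_{g_i}^{d_i}$ is unipotent (Theorem \ref{main}).

The coverings $x_i=\xi_i^{d_i}$ and the summation over coordinate strata come from \cite{T}, and step (1) is the Hodge counterpart of the filtration of a unipotent sheaf in the $l$-adic argument of \cite[\S2]{T}. Recovering the cohomology of a fiber by adjoining a logarithm is a known device. It appears in Beilinson's construction of unipotent nearby cycles \cite{B} and in \cite{Na}, and it is the simplest case of the Eilenberg--Moore construction, which Hain \cite{H} used in Hodge theory. Elduque, Geske, Herrad\'on Cueto, Maxim and Wang \cite{E} thicken the complex of Peters and Steenbrink in essentially the way we do in \S2.1. The common \'etale neighborhood in step (2) is modelled on the proof of the purity theorem in \cite{MV}. What is new is the use of these devices to prove (0.1).

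Section 1 recalls the definition of the mixed Hodge structures. The two steps are carried out in Sections 2 and 3.

\section{Mixed Hodge structures of local spaces}

\subsection{Local spaces}

A \emph{local space} is here the germ at $0\in\C^s$ of a smooth, possibly empty, difference $U=A-Z$, where $A$ and $Z$ are closed analytic germs containing $0$. Morphisms are restrictions of holomorphic map germs that preserve the origin. We put $H^*(U)=\varinjlim H^*(U\cap B,\Q)$, where $B$ runs over the neighborhoods of $0$, and similarly for pairs and for local coefficients. The following is standard (see \cite{Na}, \cite{DH}).

\begin{proposition}\label{standard}
The groups $H^q(U)$ carry functorial mixed Hodge structures of weights $\geq0$, compatible with the K\"unneth isomorphism. For an open local subspace $V\subset U$, the groups $H^q(U,V)$ carry functorial mixed Hodge structures, compatible with the long exact sequence of the pair.
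\end{proposition}

If a finite group $\Gamma$ acts on $U$, we put $[U]=\sum_q(-1)^q[H^q(U)]\in K_{MH}(\Gamma)$. If $U\to V$ is a Galois covering with group $\Gamma$, obtained by extracting roots of germs that vanish at $0$, then $H^*(V)=H^*(U)^\Gamma$ as mixed Hodge structures.

\subsection{Logarithmic complexes}

We recall the construction behind Proposition \ref{standard}, since we shall adjoin a variable to it. A \emph{model} of $U$ is a projective morphism $\pi:N\to\overline U$ from a manifold, isomorphic over $U$, such that $D=N-U$ is a simple normal crossing divisor and $C=\pi^{-1}(0)$ is a union of strata. A \emph{stratum} means a connected component of an intersection $D_J$ of components of $D$. Models exist by Hironaka's theorem. By resolving closures of graphs, any morphism or commutative square of local spaces extends to suitable models.

Put $\e(h)=\exp(2\pi\sqrt{-1}\,h)$. Let $\A_\C=\Omega_N^\bullet(\log D)$, with its usual filtrations $W$ and $F$. Let $\A_\Q$ be the sheaf of graded commutative differential $\Q$-algebras generated by symbols $\langle h\rangle$ of degree $0$, for $h$ holomorphic, and $\{v\}$ of degree $1$, for $v$ meromorphic and invertible off $D$, with
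\[
\langle h+h'\rangle=\langle h\rangle+\langle h'\rangle,\quad
\langle1\rangle=1,\quad \{vv'\}=\{v\}+\{v'\},\quad
\dd\langle h\rangle=\{\e(h)\},\quad \dd\{v\}=0 .
\]
Let $W_r\A_\Q$ be spanned by the products with at most $r$ factors $\{v\}$ such that $v\notin\mathcal O_N^*$. We map $\A_\Q$ to $\A_\C$ by $\langle h\rangle\mapsto h$ and $\{v\}\mapsto(2\pi\sqrt{-1})^{-1}\dd v/v$, and write $\A$ for the pair. By \cite[\S4.4, Theorem 4.15]{PS}, $\A_\Q\otimes\C\to\A_\C$ is a $W$-filtered quasi-isomorphism and $\A_\Q\simeq\mathbf Rj_*\Q$, where $j:U\to N$ is the inclusion.

For a stratum $S\subset C$, residues identify $\Gr^W_r$ of $(\A_\Q|_S,\ \A_\C\otimes\mathcal O_S)$ with the Hodge complex $\bigoplus_{\#J=r}\Q_{S\cap D_J}(-r)[-r]$. We thus get a cohomological mixed Hodge complex on the smooth projective simplicial variety
\[
C_p=\coprod_{S_0\subset\dots\subset S_p\subset C}S_0 .
\]
Among the strata through a point there is a smallest one, so the fibers of $C_\bullet\to C$ are contractible. Hence the hypercohomology is $H^*(C,\mathbf Rj_*\Q)=H^*(U)$. By \cite[8.1.9, 8.1.15]{Del} it is a mixed Hodge structure. Its graded pieces are subquotients of sums of groups $H^a(S\cap D_J)(-r)$, so its weights are $\geq0$.

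A morphism of models pulls back $\A$ with its filtrations. It acts on $C_\bullet$ by sending a stratum to the smallest stratum containing its image. These maps respect composition, because the inverse image of a boundary component is a union of boundary components. This gives functoriality, and the mixed cone gives the statement on pairs. The product of two models is a model, whose simplicial variety is the product. The exterior product respects $W$ and $F$, which gives the K\"unneth statement.

A bijective morphism of mixed Hodge structures is an isomorphism. Since two models are dominated by a third, the structure does not depend on the model. It also agrees with that of \cite[\S3.1]{T}, where $C$ is a divisor and the nerve of its ordered components replaces $C_\bullet$. Indeed, $C_\bullet$ maps to this nerve by sending a stratum to the first component that contains it.

\section{Unipotent monodromy and a product formula}

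\subsection{Logarithm sheaves}

Let $\Log_k$ be the local system on $\C^*$ whose fiber at $w$ consists of the polynomials $P\in\C[z]$ of degree $\leq k$ that take rational values on $\{z\mid\e(z)=w\}$. A local basis is $(z-\lambda)^a$, $0\leq a\leq k$, where $\e(\lambda)=w$. We have $\Log_k/\Log_{k-1}=\Q$, and $P\mapsto P(0)$ maps the fiber at $1$ to $\Q$.

Let $E$ be a local space, and $w$ a quotient of two holomorphic germs that have no zero on $E$. Assume that $E_1=\{w=1\}\subset E$ is smooth. Put $H^q_k=H^q(E,w^*\Log_k)$ and $H^q_{-1}=0$. There are exact sequences
\begin{equation}\label{les}
\cdots\to H^{q-1}(E)(-k)\to H^q_{k-1}\to H^q_k\to H^q(E)(-k)\to\cdots .
\end{equation}
Restriction to $E_1$, followed by evaluation at $z=0$, gives compatible maps $\rho_k:H^q_k\to H^q(E_1)$.

\begin{lemma}\label{hodge}
The groups $H^q_k$ carry mixed Hodge structures for which \eqref{les} and the $\rho_k$ consist of morphisms. These structures are preserved by the automorphisms of $E$ that fix $w$.
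\end{lemma}

\begin{proof}
On a model of $E$, adjoin to $\A$ a variable $z$ of degree $0$ with $\dd z=\{w\}$, and put
\[
\A_k=\bigoplus_{a=0}^kz^a\A,\qquad
W_r\A_k=\bigoplus_{a=0}^k z^aW_{r-2a}\A,\qquad
F^p\A_{k,\C}=\bigoplus_{a=0}^k z^aF^{p-a}\A_\C .
\]
On $E$, the closed sections $(z-\langle\lambda\rangle)^a$ span a copy of $w^*\Log_k$ in $\A_{k,\Q}$. Induction on $k$ then gives $\A_{k,\Q}\simeq\mathbf Rj_*w^*\Log_k$. In
\[
\dd(z^a\omega)=z^a\dd\omega+az^{a-1}\{w\}\omega ,
\]
the second term preserves $F$ and lowers $W$ by one. Therefore $\Gr^W\A_k=\bigoplus_a\Gr^W(\A(-a))$ as complexes, and $\A_k$ defines a cohomological mixed Hodge complex on $C_\bullet$ because $\A$ does. The sequence $0\to\A_{k-1}\to\A_k\to\A(-k)\to0$ splits in each degree compatibly with the filtrations, and gives \eqref{les}. Since $\{1\}=0$, pulling back to a model of $E_1$ and setting $z=0$ is a filtered morphism of complexes. It induces $\rho_k$. The construction is functorial in $(E,w)$ and independent of the model, as in \S1.2.
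\end{proof}

\subsection{The product formula}

Let $g(y)$ be a non-zero germ with $g(0)=0$, and let $\gamma_g^d$ be unipotent on the cohomology of its Milnor fiber. Let $X$ be a local space, and $u$ a holomorphic germ with $u(0)=0$ that has no zero on $X$. We apply \S2.1 to
\[
Y=U_d(g)=\{(y,\eta)\mid g(y)=\eta^d\neq0\},\qquad E=X\times Y,\qquad w=\eta/u .
\]
Then
\[
E_1\simeq\{(x,y)\mid x\in X,\ g(y)=u(x)^d\},
\]
which is smooth because $g$ has no critical point near $0$ outside $g^{-1}(0)$.

\begin{lemma}\label{topology}
The map $\varinjlim_kH^q_k\to H^q(E_1)$ is bijective.
\end{lemma}

\begin{proof}
Represent $Y$ by its part where $\|y\|<\epsilon$ and $|\eta|<\delta$, with $\delta\ll\epsilon\ll1$. Represent $X$ by its part in a ball so small that $|u|<\delta$. The resulting representatives of $E$ are cofinal, so it suffices to prove the assertion for each of them.

Let $\Delta^*=\{0<|\eta|<\delta\}$. By the Milnor--L\^e fibration theorem \cite{L}, $\eta:Y\to\Delta^*$ is a fiber bundle with monodromy $\gamma_g^d$. Hence $p=\mathrm{id}\times\eta:E\to X\times\Delta^*$ is a fiber bundle, and each $\mathcal V=R^bp_*\Q$ is a successive extension of copies of the constant sheaf $\Q$. The function $w$ is defined on $X\times\Delta^*$, and $E_1=p^{-1}(X_u)$, where $X_u$ is the graph of $u$. By the Leray spectral sequences of $p$ and $p|_{E_1}$, it is enough to show that
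\[
\varinjlim_kH^*(X\times\Delta^*,\mathcal V\otimes w^*\Log_k)\to H^*(X_u,\mathcal V)
\]
is bijective. By the five lemma we may take $\mathcal V=\Q$.

The map $(x,\eta)\mapsto(x,\eta/u(x))$ is a homotopy equivalence $X\times\Delta^*\to X\times\C^*$, and it identifies $X_u$ with $X\times\{1\}$. By the K\"unneth formula, it remains to show that evaluation gives $\varinjlim H^*(\C^*,\Log_k)\simeq\Q$. This limit is the cohomology of the complex
\[
\Q[z]\to\Q[z],\qquad P(z)\mapsto P(z+1)-P(z).
\]
This map is surjective, and its kernel consists of the constants.
\end{proof}

\begin{proposition}\label{product}
Let a finite group $\Gamma$ act on $X$, multiplying $u$ by a character $\chi:\Gamma\to\mu_d$. Let $\Gamma$ act trivially on $y$, and on $\phi_{g,d}$ through $\chi$. Then, as $\Gamma$-equivariant classes,
\[
\bigl[\{(x,y)\mid x\in X,\ g(y)=u(x)^d\}\bigr]=[X]\,\phi_{g,d}.
\]
\end{proposition}

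\begin{proof}
Let $\Gamma$ act on $\eta$ by $\chi$. It then fixes $w$, so \eqref{les} and the $\rho_k$ are equivariant. By \eqref{les},
\[
\sum_q(-1)^q[H^q_k]=(1+L+\dots+L^k)[E].
\]
Fix a weight $r$. Since $H^*(E)(-k)$ has weights $\geq2k$, the map $\Gr^W_rH^q_{k-1}\to\Gr^W_rH^q_k$ is bijective for $2k>r$. The functor $\Gr^W_r$ is exact, so Lemmas \ref{hodge} and \ref{topology} give $\Gr^W_rH^q_k\simeq\Gr^W_rH^q(E_1)$ for large $k$. Thus, in any given weight and for large $k$, the class $(1-L)[E_1]$ agrees with $(1-L^{k+1})[E]$, and hence with $[E]$. Therefore $(1-L)[E_1]=[E]=[X][Y]$.
\end{proof}

\section{Composite singularities}

\subsection{Removing the divisors $g_i=0$}

Let $f$ and $g_1,\dots,g_n$ be germs as in \S0, with no non-degeneracy assumed, and let $m\geq1$. For disjoint $I,J\subset[1,n]$, put
\[
U_{I,J}=\bigl\{((y_j)_{j\notin I},\tau)\bigm| f_I\circ g=\tau^m\neq0,\ \ g_j\neq0\ (j\in J)\bigr\},
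\qquad c_i=1-[\{y_i\mid g_i(y_i)\neq0\}].
\]
Let $\Gamma$ be a finite group that acts linearly on each $\C^{m_i}$ and fixes each $g_i$.

\begin{lemma}\label{excision}
For $i\notin I\cup J$, we have $[U_{I,J}]=[U_{I,J\cup\{i\}}]+c_i\,[U_{I\cup\{i\},J}]$ in $K_{MH}(\Gamma\times\mu_m)$.
\end{lemma}

\begin{proof}
Put $U=U_{I,J}$ and $U'=U_{I\cup\{i\},J}\times\C^{m_i}$. These are unramified coverings of open subsets of the space of $y=(y_j)_{j\notin I}$, given by $\tau^m=f_I\circ g$ and $\sigma^m=f_{I\cup\{i\}}\circ g$ respectively. Let $U''$ be the open subset of their fiber product where
\[
\tau^{m-1}+\tau^{m-2}\sigma+\dots+\sigma^{m-1}\neq0,
\]
with the diagonal action of $\mu_m$. The projections $U\leftarrow U''\to U'$ are equivariant local homeomorphisms. Where $g_i=0$ we have $\tau^m=\sigma^m\neq0$, and the displayed condition says that $\tau=\sigma$. So both projections are homeomorphisms over $\{g_i=0\}$. By excision, applied over each small ball $\|y\|<\epsilon$, they induce bijections on the cohomology relative to $\{g_i\neq0\}$. Proposition \ref{standard} now gives
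\[
[U]-[U_{I,J\cup\{i\}}]=[U']-[U_{I\cup\{i\},J}\times\{g_i\neq0\}]=c_i\,[U_{I\cup\{i\},J}],
\]
since the projection $U'\to U_{I\cup\{i\},J}$ is an isomorphism on cohomology.
\end{proof}

Applying the lemma once for each index, with $\Gamma$ trivial, we get
\begin{equation}\label{one}
[U_m(f\circ g)]=\sum_{K\subset[1,n]}[U_{K,K^c}]\prod_{i\in K}c_i ,
\end{equation}
where $K^c$ is the complement of $K$. Write $X_{I,J}$ for the space $U_{I,J}$ formed with $\xi^{\mathbf d}$ in place of $g$, and take $\Gamma=G$. In this case $c_i=L$, because a punctured disc has class $1-L$. The lemma reads $[X_{I,J\cup\{i\}}]=[X_{I,J}]-L[X_{I\cup\{i\},J}]$, and hence
\begin{equation}\label{two}
[X_{K,K^c}]=\sum_{I\supset K}(-L)^{\#(I-K)}[X_{I,\emptyset}]\qquad\text{in }K_{MH}(G\times\mu_m).
\end{equation}

\subsection{The convolution theorem}

\begin{theorem}\label{main}
Formula \textup{(0.1)} holds for arbitrary $f$, for every $m\geq1$, and for all $d_1,\dots,d_n$ such that each $\gamma_{g_i}^{d_i}$ is unipotent.
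\end{theorem}

This contains Theorem 0.1. Indeed, by the classical monodromy theorem, $\gamma_{g_i}^{d_i}$ is unipotent when $d_i$ is divisible by all multiplicities in an embedded resolution of $g_i$.

\begin{proof}
Put $\phi_i=\phi_{g_i,d_i}$ and $a_i=\phi_i^{\mu_{d_i}}$. As $U_{d_i}(g_i)$ is a $\mu_{d_i}$-covering of $\{g_i\neq0\}$, the factors in \eqref{one} are $c_i=1-(1-L)a_i$.

Starting from $X_{K,K^c}$, apply Proposition \ref{product} once for each $j\notin K$, with the germ $g_j$, the function $u=\xi_j$ and the group $G\times\mu_m$. The resulting space is
\[
\bigl\{((\xi_j,y_j)_{j\notin K},\tau)\bigm| g_j(y_j)=\xi_j^{d_j}\neq0\ (j\notin K),\ \ f_K\circ\xi^{\mathbf d}=\tau^m\neq0\bigr\}.
\]
It is a Galois covering of $U_{K,K^c}$ with group $G_K$. Therefore
\begin{equation}\label{three}
[U_{K,K^c}]=\Bigl([X_{K,K^c}]\prod_{j\notin K}\phi_j\Bigr)^{G_K}.
\end{equation}
Substitute \eqref{two} into \eqref{three}, and the result into \eqref{one}. For $i\in I-K$, the group $\mu_{d_i}$ acts only on the factor $\phi_i$, which thus contributes $a_i$. Since $c_i-La_i=1-a_i$, we obtain
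\begin{align*}
[U_m(f\circ g)]
&=\sum_I\Bigl([X_{I,\emptyset}]\prod_{j\notin I}\phi_j\Bigr)^{G_I}
\sum_{K\subset I}\ \prod_{i\in K}c_i\prod_{i\in I-K}(-La_i)\\
&=\sum_I\Bigl([X_{I,\emptyset}]\prod_{j\notin I}\phi_j\Bigr)^{G_I}\prod_{i\in I}(1-a_i).
\end{align*}
Divide by $1-L$ and subtract the identity $1=\sum_I\prod_{j\notin I}a_j\prod_{i\in I}(1-a_i)$. As $[X_{I,\emptyset}]/(1-L)-1=\tilde\Phi_{f_I,m}$ and $1-a_i=-\Phi_{g_i,d_i}^{\,\mu_{d_i}}$, the result is (0.1).
\end{proof}

The case $f=x_1+x_2$ is the Thom--Sebastiani formula. For a $\mu_m$-equivariant class $V$, put $V_{\neq1}=V-V^{\mu_m}$.

\begin{corollary}
If $\gamma_{g_1}^{d_1}$ and $\gamma_{g_2}^{d_2}$ are unipotent, then
\[
\Phi_{g_1+g_2,m}=\bigl(\tilde\Phi_{x_1+x_2,m}\,\Phi_{g_1,d_1}\Phi_{g_2,d_2}\bigr)^G
+(\Phi_{g_1,m})_{\neq1}(\Phi_{g_2,m})_{\neq1}-\Phi_{g_1,m}\Phi_{g_2,m}.
\]
\end{corollary}

\begin{proof}
The quotient of $U_m(\xi_1^{d_1}+\xi_2^{d_2})$ by $\mu_{d_1}$ is $\{(\xi_2,\tau)\mid\tau\neq0\}$, whose class is $1-L$. So the $\mu_{d_1}$-invariant part of $\tilde\Phi_{x_1+x_2,m}$ vanishes, and likewise for $\mu_{d_2}$. In the term $I=\emptyset$ of (0.1) we may therefore replace $\phi_{g_i,d_i}$ by $\Phi_{g_i,d_i}$.

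Put $b_i=\Phi_{g_i,1}$, which is the invariant part of both $\Phi_{g_i,d_i}$ and $\Phi_{g_i,m}$, and put $e_i=(\Phi_{g_i,m})_{\neq1}$. Theorem \ref{main} for $n=1$ and $f=x$ gives $(\tilde\Phi_{x,m}\,\phi_{g_i,d_i})^{\mu_{d_i}}=e_i$. Hence the terms with $I\neq\emptyset$ add up to
\[
-e_1b_2-b_1e_2-b_1b_2=e_1e_2-(e_1+b_1)(e_2+b_2).\qedhere
\]
\end{proof}

The last two terms of the corollary have the signs of \cite[Theorem 0.1]{T}. They are printed with the opposite signs in \cite[Corollary 3.6.2]{T}.

\end{document}
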